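\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{HMC}{Howard's Main Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\alph{equation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
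\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FL}{\mathcal{F}_\Lambda}
\newcommand{\BK}{\mathcal{F}_{\mathrm{BK}}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Hg}{\mathrm{Hg}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof that primitivity implies Howard's main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zanarella proved that the Heegner point main conjecture holds at a non-anomalous prime $p$ if one of Kolyvagin's derived Heegner classes is nonzero modulo $p$. We give a shorter proof, for both ordinary and supersingular $p$. The divisibility opposite to Howard's comes from one induction, based on global duality and Chebotarev's theorem. It needs neither core vertices nor a control theorem.
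\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve, $p$ a prime of good reduction and $K$ an imaginary quadratic field, with anticyclotomic $\Z_p$-extension $K_\infty$. Put $T=T_pE$ and $\Lambda=\Z_p[[\Gal(K_\infty/K)]]$, and let
\[
\T=T\otimes_{\Z_p}\Lambda,\qquad \A=\Hom_{\mathrm{cont}}(\T,\mu_{p^\infty}),
\]
where $G_K$ acts on both factors of $\T$. These modules carry dual Selmer structures, both denoted $\FL$. Heegner points give a class $\kappa_1^{\Hg}\in \rH^1_{\FL}(K,\T)$. If $X$ is the Pontryagin dual of $\rH^1_{\FL}(K,\A)$, the main conjecture of Perrin-Riou and Howard asks for the equality
\[
\Char(X_\tor)\overset{?}{=}\Char\bigl(\rH^1_{\FL}(K,\T)/\Lambda\kappa_1^{\Hg}\bigr)^2 .
\]

The left side divides the right side, by Howard \cite{How1,How2} for ordinary $p$ and by Castella--Wan \cite{CW} for supersingular $p$. In analytic rank one, Burungale--Castella--Kim \cite{BCK1} obtained equality from Wei Zhang's theorem \cite{Zha} that Kolyvagin's system of derived classes is nonzero modulo $p$. Zanarella \cite{Zan} then showed that this nonvanishing implies equality in any rank. To do so he carried the theory of core vertices of Mazur--Rubin \cite{MR} over to Howard's setting, and proved an exact formula for the lengths of twisted Selmer groups.

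Exact formulas of this kind remain the link between Kolyvagin's classes and the main conjecture in \cite{BCGS,CS,Kim26}. The proofs of the main conjecture in \cite{BCK2,Swe} use level raising and bipartite Euler systems instead. The recent treatment by ultraprimes in \cite{MarZ} concerns the divisibility in Howard's direction.

The aim of this note is to prove Zanarella's theorem without an exact formula. Only one inequality is missing from Howard's work, and it can be proved directly.

\subsection{Main results}
Let $N$ be the conductor of $E$. We suppose that $D_K<-4$ and $(D_K,Np)=1$, and write $N=N^+N^-$, where the primes of $N^+$ split in $K$ and those of $N^-$ are inert. The following is in force throughout.

\begin{assumption}\label{assumption}
The integer $N^-$ is square-free with an even number of prime factors. The prime $p$ is at least $5$ and does not divide $N$, and $G_\Q\to\mathrm{Aut}(E[p])$ is onto. If $E$ is supersingular at $p$, then $p$ splits in $K$.
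\end{assumption}

We will also need the condition
\begin{equation}\label{notanom}\tag{not anom}
p\nmid\#\tilde E(\F_v)\quad\text{for the places }v\mid p\text{ of }K .
\end{equation}

Away from $p$, the structure $\FL$ on $\T$ imposes no condition. Above $p$ it is the ordinary condition of \cite[Section 3.2]{How2} or the $+$ condition of \cite{CW}, according to the reduction type. On $\A$ one takes orthogonal complements.

Let $\kappa=\{\kappa_n\}$ be Kolyvagin's system of derived Heegner classes for $T$ (see Section \ref{sec-heegner}). It is called \emph{primitive} if some $\kappa_n$ has nonzero image $\overline\kappa_n\in\rH^1(K,E[p])$.

\begin{HMC}
There is a finitely generated torsion $\Lambda$-module $M$ with
\begin{enumerate}
\item $\Char(M)=\Char(M)^\iota$, where $\iota$ is induced by inversion in $\Gal(K_\infty/K)$;
\item $X$ pseudo-isomorphic to $\Lambda\oplus M\oplus M$;
\item $\Char(M)=\Char\bigl(\rH^1_{\FL}(K,\T)/\Lambda\kappa_1^{\Hg}\bigr)$.
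\end{enumerate}
\end{HMC}

\begin{theoremA}
Under Assumption \ref{assumption} and \eqref{notanom}, if $\kappa$ is primitive then Howard's Main Conjecture holds.
\end{theoremA}

Wei Zhang \cite[Theorem 1.1]{Zha} proves primitivity for ordinary $p$ under his ramification condition, Hypothesis $\spadesuit$. As in \cite{Zan}, this gives the following.

\begin{corollary}
Under Assumption \ref{assumption} and \eqref{notanom}, Howard's Main Conjecture holds if $p$ is ordinary and Hypothesis $\spadesuit$ of \cite{Zha} is satisfied.
\end{corollary}

\begin{remark}
Theorem A is \cite[Theorem A]{Zan}. That statement has the further hypothesis that either $N^-=1$ or the Tamagawa numbers at $N^+$ are prime to $p$, which we do not use. We do not treat the partial converse \cite[Theorem B]{Zan}.
\end{remark}

\subsection{Proof outline and organization}
We start from the same results of Howard and Castella--Wan as \cite{Zan}. These are the $\Lambda$-adic classes and the known divisibility (Theorem \ref{known}), and the formal properties (S1)--(S3) of the specialized Selmer structures. No result of \cite{Zan} is used.

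Suppose $\overline\kappa_m\ne0$, and specialize $\Lambda$ to a discrete valuation ring. The primes of $m$ may be Kolyvagin primes only modulo $p$. An argument of Kolyvagin trades them, one at a time, for Kolyvagin primes $l_1,l_2,\dots$ modulo $p^k$, while keeping the class nonzero modulo $p$. Our observation is that one more Chebotarev condition on each $l_i$ lets us compare the Selmer groups at the levels $1,\ l_1,\ l_1l_2,\dots$ in the course of the same induction. When $m$ is used up, we have reached an indivisible class. Tracing back bounds the divisibility of the bottom class by the size of its Selmer group (Proposition \ref{key}). Since this is a lower bound for a Selmer group, an injectivity statement suffices to pass to $\Lambda$.

This replaces the following steps of \cite[Section 2]{Zan}: the parity of Selmer ranks, the connectedness of the graph of core vertices, the comparison with stub Selmer modules, the invariant $d(\kappa)$ and its variation, and $\Lambda$-primitivity. The Cassels--Tate pairing and the control theorem play no role outside the proof of the known divisibility.

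Section \ref{sec-systems} proves the missing divisibility for any primitive Kolyvagin system, and Section \ref{sec-heegner} applies it to Heegner points. The auxiliary lemmas have classical antecedents, which we name as we go.

\section{Primitive Kolyvagin systems}\label{sec-systems}

\subsection{Generalities}
Fix a complex conjugation $\tau$. The image of $G_K$ in $\mathrm{GL}_2(\F_p)$ has index at most $2$, so it contains $\mathrm{SL}_2(\F_p)$. In particular $E[p]$ is an irreducible $G_K$-module without invariants. We use two standard facts.
\begin{itemize}
\item[(Inj)] An injection of $G_K$-modules is injective on $\rH^1(K,\cdot)$ if its cokernel is a union of finite modules with all composition factors $E[p]$. Indeed, such a cokernel has no invariants.
\item[(PT)] Relax a self-dual Selmer structure on a finite module at one inert prime $l$. Then the image of the resulting Selmer group in $\rH^1(K_l,\cdot)$ is its own orthogonal complement. This is Poitou--Tate duality \cite[Theorem 1.1.11]{How1}.
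\end{itemize}

Let $\cL_k$ be the set of primes $l\nmid Np$ that are inert in $K$ and satisfy $l+1\equiv a_l\equiv0\pmod{p^k}$. Let $\cN_k$ be the set of their square-free products, including $1$. For $n\in\cN_1$, let $\nu(n)$ be the number of prime factors of $n$, and let $I_n\subseteq\Z_p$ be generated by all $l+1$ and $a_l$ with $l\mid n$.

Let $l\in\cL_1$ and $U=\T\otimes_\Lambda B$, where $B$ is a module-finite $\Lambda/I_l\Lambda$-algebra. Then $G_{K_l}$ acts trivially on $U$, and
\[
\rH^1(K_l,U)=\rH^1_\fin(K_l,U)\oplus\rH^1_\tr(K_l,U).
\]
The finite part consists of the unramified classes. The transverse part consists of the classes split by the completion of the ring class field $K[l]$. Each part is identified with $U$, by evaluation at Frobenius and at a generator of tame inertia respectively \cite[Sections 1.1--1.2]{How1}. If $\cF$ is a Selmer structure, $\cF(n)$ is obtained by imposing the transverse condition at the primes dividing $n$. Local conditions pass to quotient modules by taking images.

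\begin{definition}\label{def-KS}
A \emph{Kolyvagin system} is a family $\xi=\{\xi_n\}_{n\in\cN_1}$ such that:
\begin{itemize}
\item[(K1)] $\xi_n\in\rH^1_{\FL(n)}(K,\T/I_n\T)$;
\item[(K2)] for $nl\in\cN_1$ with $l$ prime, some $\Lambda$-linear automorphism of $\T/I_{nl}\T$ takes the finite class $\loc_l\xi_n$ to the transverse class $\loc_l\xi_{nl}$;
\item[(K3)] for a fixed sign $\epsilon$, the reductions $\overline\xi_n\in\rH^1(K,E[p])$ modulo the maximal ideal $\m\subset\Lambda$ satisfy $\tau\overline\xi_n=\epsilon(-1)^{\nu(n)}\overline\xi_n$.
\end{itemize}
It is \emph{primitive} if some $\overline\xi_n$ is nonzero.
\end{definition}

Condition (K2) is the relation that derived Heegner classes satisfy before any renormalization; compare \cite[Proposition 1.7.4]{How1} and \cite{MasZ}. We fix a Kolyvagin system $\xi$ for the rest of this section.

\subsection{The residual representation}
Let $\BK$ be the Selmer structure given by the local Kummer images. On $E[p]$, each $\BK(n)$ is $\tau$-stable and self-dual for the Tate pairing.

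The projection $\T\to T$ carries $\FL$ into $\BK$. Away from $p$, the Kummer image is all of $\rH^1(K_v,T)$. At an ordinary $v\mid p$, the claim is Greenberg's description of the Kummer image \cite[Section 2]{Gre}. At a supersingular $v\mid p$, every point of $E(K_v)$ is a $+$ point, so the image of the $+$ condition annihilates $E(K_v)\otimes\Q_p/\Z_p$. Hence (K1) and (K2) give
\begin{equation}\label{modp}
\overline\xi_n\in\rH^1_{\BK(n)}(K,E[p]),\qquad \loc_l\overline\xi_n\neq0\iff\loc_l\overline\xi_{nl}\ne0 .
\end{equation}

For $l\in\cL_1$, the two $\tau$-eigenspaces of $\rH^1(K_l,E[p])$ are orthogonal to each other. Each is the sum of a finite line and a transverse line, and these two lines pair perfectly \cite[Proposition 8.1]{Gro}.

The first lemma is the usual application of Chebotarev's theorem, as in \cite[Lemma 1.6.2]{How1} and \cite[Section 2.2]{Zan}.

\begin{lemma}\label{cheb}
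Let $c_1,c_2,c_3\in\rH^1(K,E[p])$ be nonzero and let $k\ge1$. There are infinitely many $l\in\cL_k$ with $\loc_lc_i\neq0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Localization at an inert prime commutes with $\tau$. Passing to a nonzero eigencomponent, we may therefore assume $\tau c_i=\epsilon_ic_i$ with $\epsilon_i=\pm1$.

Let $F=K(E[p^k])$. The group $\Gal(F/K)$ contains the scalar $-1$, namely the $p^k$-th power of any element acting by $-1$ on $E[p]$. So $\rH^1(F/K,E[p])=0$, and $c_i$ restricts to a nonzero equivariant homomorphism $G_F\to E[p]$. By irreducibility this homomorphism is onto. Thus
\[
\sigma\longmapsto c_i\bigl((\tau\sigma)^2\bigr)=(1+\epsilon_i\tau)c_i(\sigma)
\]
is a homomorphism on $G_F$ whose kernel has index $p$. As $p>3$, some $\sigma$ lies outside all three kernels.

Let $F'/F$ be the finite extension cut out by the $c_i$; it is Galois over $\Q$. Take any prime $l\nmid Np$ unramified in $F'$ with Frobenius $\tau\sigma$. Its Frobenius in $F$ is $\tau$, so $l\in\cL_k$. Each $\loc_lc_i$ is a homomorphism that is nonzero on $(\tau\sigma)^2$.
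\end{proof}

The second lemma is Kolyvagin's exchange of primes \cite{Kol}; see also \cite[Proposition 5.2]{McC} and \cite[Section 8]{Zha}. We carry along one additional class $x$.

\begin{lemma}\label{exchange}
Suppose $\overline\xi_n\ne0$, and let $q$ be a prime dividing $n$. Given $k\ge1$ and $0\ne x\in\rH^1(K,E[p])$, there is $l\in\cL_k$ with $l\nmid n$ such that
\[
\loc_lx\ne0\qquad\text{and}\qquad\overline\xi_{nl/q}\ne0 .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the eigenvalue of $\tau$ on $\overline\xi_n$. Let $S$ be the Selmer group of $\BK(n/q)$ relaxed at $q$. By (PT), $\loc_qS$ is its own orthogonal complement. It cannot lie in the $\eta$-eigenspace, since its complement would then contain the $(-\eta)$-eigenspace. So there is a nonzero $c\in S$ with $\tau c=-\eta c$.

By Lemma \ref{cheb}, choose $l\in\cL_k$ with $l\nmid n$ at which $x$, $c$ and $\overline\xi_n$ are all locally nonzero. By \eqref{modp} and (K3), $\loc_l\overline\xi_{nl}$ spans the transverse line of sign $-\eta$. The class $\loc_lc$ spans the finite line of that sign. Hence $c$ and $\overline\xi_{nl}$ pair nontrivially at $l$.

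Away from $l$ and $q$ both classes satisfy $\BK(n/q)$, so they pair trivially. The sum of all the local pairings is zero, which forces $\loc_q\overline\xi_{nl}\neq0$. Now \eqref{modp} at $q$ gives $\overline\xi_{nl/q}\ne0$.
\end{proof}

\subsection{Discrete valuation rings}
Identify $\Lambda$ with $\Z_p[[Y]]$ by choosing a topological generator $1+Y$ of $\Gal(K_\infty/K)$. Let $\alpha\in\overline\Q_p$ with $|\alpha|<1$. Let $R$ be the ring of integers of $\Q_p(\alpha)$, with uniformizer $\pi$ and valuation normalized by $\val(\pi)=1$. Evaluation at $\alpha$ makes $R$ a $\Lambda$-algebra. Put
\[
T_\alpha=\T\otimes_\Lambda R,\qquad R_k=R/\pi^k,\qquad T_k=T_\alpha/\pi^kT_\alpha .
\]

Howard and Castella--Wan equip $T_\alpha$ with a Selmer structure $\cF$, written $\cF_\fP$ in their papers, where $\fP=\ker(\Lambda\to R)$. For $n\in\cN_k$ set $\cH_k(n)=\rH^1_{\cF(n)}(K,T_k)$. We need only the following properties, and only for all but finitely many $\alpha$.
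\begin{itemize}
\item[(S1)] The map $\T\to T_\alpha$ carries $\FL$ into $\cF$.
\item[(S2)] For $j\le k$, the map $\pi^{k-j}\colon T_j\to T_k$ identifies $\cH_j(n)$ with $\cH_k(n)[\pi^j]$.
\item[(S3)] The Weil pairing identifies the Cartier dual $T_k^*$ with the $\tau$-conjugate of $T_k$, and $\cF(n)$ is self-dual under this identification. For $l\in\cL_k$, the resulting perfect $R_k$-valued pairing on $\rH^1(K_l,T_k)$ is symmetric, and the finite and transverse parts are isotropic.
\end{itemize}
Properties (S2) and (S3) come from Howard's hypotheses H.1, H.3 and H.4; see \cite[Section 1.3 and Lemma 1.5.1]{How1}. For (S1) and these hypotheses, see \cite[Proposition 2.1.3 and Lemma 2.2.7]{How1} and \cite[Section 3]{How2} in the ordinary case. In the supersingular case see the proof of \cite[Theorem A.5]{CW}, where self-duality rests on \cite[Proposition 4.11]{Kim07}.

For an element $x$ of a finite $R$-module, call $\ord(x)=\length(Rx)$ its \emph{order}. By (S1), for $n\in\cN_k$ the class $\xi_n$ specializes to $\xi_n^{(k)}\in\cH_k(n)$. The map in (S2) sends $\xi_n^{(j)}$ to $\pi^{k-j}\xi_n^{(k)}$, so
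\begin{equation}\label{levels}
\xi_n^{(j)}\ne0\quad\Longrightarrow\quad\ord\bigl(\xi_n^{(k)}\bigr)=\ord\bigl(\xi_n^{(j)}\bigr)+k-j .
\end{equation}
By (K2), for $nl\in\cN_k$ we have
\begin{equation}\label{relation}
\ord\bigl(\loc_l\xi_n^{(k)}\bigr)=\ord\bigl(\loc_l\xi_{nl}^{(k)}\bigr).
\end{equation}

The next lemma is a special case of \cite[Lemma 1.5.8]{How1}, and has a quick direct proof.

\begin{lemma}\label{lagrangian}
Let $nl\in\cN_k$ with $l$ prime, and suppose that $\loc_l\cH_k(n)$ contains an element of order $k$. If $\loc_l\cH_k(n)$ has length $k+b$, then $\loc_l\cH_k(nl)$ is cyclic of length $k-b$.
\end{lemma}

\begin{proof}
Let $L\subseteq\rH^1(K_l,T_k)$ be the image of the Selmer group of $\cF(n)$ relaxed at $l$. By (S3) and (PT) we have $L=L^\perp$, so $L$ has length $2k$. Its intersections with the finite and transverse parts are $\loc_l\cH_k(n)$ and $\loc_l\cH_k(nl)$.

Extend the given element $x_1$ to a basis $x_1,x_2$ of the finite part, and let $y_1,y_2$ be the dual basis of the transverse part. Every element of $L$ is orthogonal to $x_1$, so it has the form $ax_1+ux_2+wy_2$. If $a'x_1+u'x_2+w'y_2$ is another, isotropy and $p\ne2$ give
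\[
uw=u'w'=uw'+u'w=0 .
\]
One of $u,u'$ divides the other. So one of $uw'$ and $u'w$ is zero, and hence both are. Thus $ux_2\in L^\perp=L$. It follows that $L=R_kx_1\oplus Ix_2\oplus Jy_2$ for ideals $I,J$ of $R_k$. Then $I$ has length $b$, and $\loc_l\cH_k(nl)=Jy_2$ has length $k-b$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{key}
Let $n\in\cN_k$ and $nm\in\cN_1$, with $\overline\xi_{nm}\neq0$. Suppose that $\cH_k(n)$ contains an element of order $k$ and has length $k+e$, where $k>(\nu(m)+1)e$. Then
\[
\ord\bigl(\xi_n^{(k)}\bigr)\ge k-e/2 .
\]
\end{proposition}

\begin{proof}
We use induction on $\nu(m)$, for all $n$, $k$ and $e$ at once. Note that
\[
\rH^1(K,T_1)=\rH^1(K,E[p])\otimes_{\F_p}R_1 .
\]
If $m=1$, then $\xi_n^{(1)}=\overline\xi_n\otimes1\neq0$, so $\xi_n^{(k)}$ has order $k$ by \eqref{levels}. Now let $q$ be a prime dividing $m$. In this case $k>2e$.

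\emph{Choice of a prime.} Let $x\in\cH_k(n)$ have order $k$. By (S2) its reduction in $\rH^1(K,T_1)$ is nonzero. Let $x_0\in\rH^1(K,E[p])$ be a nonzero coordinate of this reduction with respect to an $\F_p$-basis of $R_1$. Lemma \ref{exchange} gives $l\in\cL_k$, prime to $nm$, with
\[
\loc_lx_0\ne0\qquad\text{and}\qquad\overline\xi_{nl\cdot(m/q)}\ne0 .
\]
The element $\loc_lx$ of $\rH^1_\fin(K_l,T_k)\simeq T_k$ is then nonzero modulo $\pi$, so it has order $k$.

\emph{The Selmer group at $nl$.} Let $b$ be as in Lemma \ref{lagrangian}. The map $\loc_l$ has the same kernel $Z$ on $\cH_k(n)$ and on $\cH_k(nl)$, and $\length Z=e-b$. In particular $b\le e$. By the lemma,
\[
\cH_k(nl)=Ry+Z\quad\text{for some }y\text{ with }\ord(\loc_ly)=k-b .
\]
Write $j=\ord(y)=k-\delta$, so that $0\le\delta\le b$. Since $j\ge k-e>e$, the element $\pi^j$ kills both $y$ and $Z$. Hence $\cH_j(nl)\simeq\cH_k(nl)$ by (S2). This module has an element of order $j$, and its length is
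\[
(e-b)+(k-b)=j+e',\qquad\text{where }e'=e-2b+\delta\le e .
\]

\emph{The class at $nl$.} We have $j\ge k-e>\nu(m)e\ge(\nu(m/q)+1)e'$. So the induction hypothesis applies to $(nl,m/q,j,e')$, and gives $\ord(\xi_{nl}^{(j)})\ge j-e'/2>0$. By \eqref{levels},
\[
\ord\bigl(\xi_{nl}^{(k)}\bigr)\ge k-e'/2>e .
\]
Write $\xi_{nl}^{(k)}=ry+z$ with $r\in R$ and $z\in Z$. As $\ord(z)\le e$, the element $ry$ has the same order as $\xi_{nl}^{(k)}$. The kernel of $\loc_l$ on $Ry$ has length $j-(k-b)=b-\delta$. Using \eqref{relation}, we conclude that
\[
\ord\bigl(\xi_n^{(k)}\bigr)\ge\ord\bigl(\loc_l\xi_{nl}^{(k)}\bigr)=\ord\bigl(\loc_l(ry)\bigr)\ge k-\frac{e'}2-(b-\delta)=k-\frac e2+\frac\delta2 .\qedhere
\]
\end{proof}

\subsection{Iwasawa modules}
Write $H=\rH^1_{\FL}(K,\T)$. We first relate $\cH_k(1)$ to $X$ and to $H$.

\begin{lemma}\label{specialize}
\leavevmode
\begin{enumerate}
\item For every $k$ we have $\length_R\cH_k(1)\le\length_R(X\otimes_\Lambda R_k)$.
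\item Suppose $\xi_1$ is not $\Lambda$-torsion. Then for all but finitely many $\alpha$, and for every $k$, the module $\cH_k(1)$ contains an element of order $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S3), $\cH_k(1)\simeq\rH^1_{\cF^*}(K,T_k^*)$. For $r\in R_k$, the map $\T\to T_k$ given by $t\mapsto t\otimes r$ respects the local conditions, by (S1). So does its dual $r^*\colon T_k^*\to\A$. We obtain an $R$-linear map
\[
\rH^1_{\cF^*}(K,T_k^*)\longrightarrow\Hom_\Lambda\bigl(R_k,\rH^1_{\FL}(K,\A)\bigr),\qquad c\longmapsto(r\mapsto r^*c).
\]
Its target is the Pontryagin dual of $X\otimes_\Lambda R_k$. Generators $r_1,\dots,r_s$ of $R_k$ over $\Lambda$ give an embedding $T_k^*\hookrightarrow\A^s$, so the map is injective by (Inj).

(2) Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $Np$. The $\Lambda$-module $H'=\rH^1(K_\Sigma/K,\T)$ is finitely generated and contains $\xi_1$. So some linear form $\lambda\colon H'\to\Lambda$ has $\lambda(\xi_1)\ne0$. Discard the finitely many zeros $\alpha$ of $\lambda(\xi_1)$.

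If $h$ generates $\ker(\Lambda\to R)$, then $\xi_1\notin hH'$. So $\xi_1$ is nonzero in $\rH^1(K,\T/h\T)$, and by (Inj) also in $\rH^1(K,T_\alpha)$. Hence $\xi_1^{(j)}\neq0$ for some $j$. By \eqref{levels}, a multiple of $\xi_1^{(j+k)}$ has order exactly $k$. This multiple lies in $\cH_{j+k}(1)[\pi^k]\simeq\cH_k(1)$.
\end{proof}

The next lemma is an elementary form of the perturbation of height-one primes used in \cite[Section 5.3]{MR}.

\begin{lemma}\label{weierstrass}
Let $F,G\in\Lambda$ be nonzero. If $|G(\alpha)|\le|F(\alpha)|$ for all but finitely many $\alpha\in\overline\Q_p$ with $|\alpha|<1$, then $F\mid G$.
\end{lemma}

\begin{proof}
After cancelling common factors we may assume that $F$ and $G$ are coprime. By continuity, a zero of $F$ would be a zero of $G$. So $F$ has no zeros, and by Weierstrass preparation it is $p^\mu$ times a unit. If $\mu>0$, then $p\nmid G$, so $|G(p^{1/i})|\to1$ as $i\to\infty$. This contradicts the hypothesis.
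\end{proof}

\begin{theorem}\label{opposite}
Suppose that $H$ is torsion-free of rank one and that $X$ has rank one. If $\xi$ is primitive and $\xi_1\neq0$, then
\[
\Char(H/\Lambda\xi_1)^2\ \big|\ \Char(X_\tor).
\]
\end{theorem}

\begin{proof}
Let $f$ and $g$ generate $\Char(H/\Lambda\xi_1)$ and $\Char(X_\tor)$, and fix $m$ with $\overline\xi_m\neq0$. Let $\mathfrak Q$ be a height-one prime of $\Lambda$. Over the discrete valuation ring $\Lambda_{\mathfrak Q}$, the class $\xi_1$ generates $fH_{\mathfrak Q}$, and $g$ generates the first Fitting ideal of $X_{\mathfrak Q}\simeq\Lambda_{\mathfrak Q}\oplus(X_\tor)_{\mathfrak Q}$. Clearing denominators, we find $t\in\Lambda\smallsetminus\mathfrak Q$ with
\[
t\xi_1\in fH\qquad\text{and}\qquad tg\in\Fitt_1(X).
\]

Take any $\alpha$ that is not a zero of $tfg$ and is not among the finitely many points excluded above. Put $d=\val(t(\alpha)g(\alpha))$. Fitting ideals commute with base change, so $X\otimes_\Lambda R$ is the direct sum of a cyclic module and a module of length at most $d$. By Lemma \ref{specialize}, $\cH_k(1)$ has length at most $k+d$ and contains an element of order $k$. For large $k$, Proposition \ref{key} with $n=1$ gives $\ord(\xi_1^{(k)})\ge k-d/2$.

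On the other hand, $t(\alpha)\xi_1^{(k)}$ lies in $f(\alpha)\cH_k(1)$. For large $k$ we therefore have
\[
k-d/2-\val t(\alpha)\le\ord\bigl(t(\alpha)\xi_1^{(k)}\bigr)\le k-\val f(\alpha).
\]
This says that $|(t^3g)(\alpha)|\le|f^2(\alpha)|$. Lemma \ref{weierstrass} gives $f^2\mid t^3g$, so $f^2$ divides $g$ in $\Lambda_{\mathfrak Q}$. As $\mathfrak Q$ was arbitrary, including $\mathfrak Q=p\Lambda$, the theorem follows.
\end{proof}

\section{Application to Heegner points}\label{sec-heegner}

\subsection{The derived classes}
For $n\in\cN_1$, let $P[n]\in\rH^1(K[n],T)$ be the Kummer image of the Heegner point of conductor $n$, where $K[n]$ is the ring class field. Let $\mathcal D_n\in\Z[\Gal(K[n]/K)]$ be Kolyvagin's derivative operator multiplied by a sum of representatives of $\Gal(K[1]/K)$. Since $\mathrm{SL}_2(\F_p)$ is perfect, $E(K[n])[p]=0$, so restriction to $K[n]$ is injective on the cohomology groups below. The class $\kappa_n\in\rH^1(K,T/I_nT)$ is the one that restricts to $\mathcal D_nP[n]$.

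In the same way, $\kappa_n^{\Hg}\in\rH^1(K,\T/I_n\T)$ restricts to $\mathcal D_nQ[n]$. Here $Q[n]\in\rH^1(K[n],\T)$ is Howard's norm-compatible Heegner class if $p$ is ordinary, and the $+$ Heegner class of Castella--Wan if $p$ is supersingular. By construction (\cite[Lemma 2.3.3]{How1}, \cite[Section 5.1]{CWpre}), the image of $Q[n]$ in $\rH^1(K[n],T)$ is $\Phi P[n]$, where
\[
\Phi=\begin{cases}
(p+1)^2-a_p^2&p\text{ ordinary and inert},\\
(p-a_p\sigma+\sigma^2)(p-a_p\sigma^*+\sigma^{*2})&p\text{ ordinary and split},\\
a_p-\sigma-\sigma^*&p\text{ supersingular}.
\end{cases}
\]
The elements $\sigma,\sigma^*\in\Gal(K[n]/K)$ are the Frobenius elements of the two primes above $p$.

\begin{theorem}[Howard, Castella--Wan]\label{known}
Under Assumption \ref{assumption}:
\begin{enumerate}
\item the classes $\kappa_n^{\Hg}$ satisfy \textup{(K1)} and \textup{(K2)}, and $\kappa_1^{\Hg}\neq0$;
\item $H$ is torsion-free of rank one;
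\item $X$ is pseudo-isomorphic to $\Lambda\oplus M\oplus M$ for a torsion module $M$ such that $\Char(M)=\Char(M)^\iota$ and $\Char(M)\mid\Char(H/\Lambda\kappa_1^{\Hg})$.
\end{enumerate}
\end{theorem}

For ordinary $p$, see \cite[Theorem 2.2.10 and Section 2.3]{How1} and \cite[Section 3.4]{How2}, in the form recorded in \cite[Theorem 3.1]{BCK1}. For supersingular $p$, see \cite[Theorems 5.12 and 5.13]{CWpre} and \cite[Appendix A]{CW}. The nonvanishing of $\kappa_1^{\Hg}$ is due to Cornut--Vatsal \cite{CV}.

The following comparison was observed in \cite[Section 3.2]{Zan}. It is the only place where \eqref{notanom} is used.

\begin{proposition}\label{compare}
Under \eqref{notanom}, there is $u\in\F_p^\times$ such that $\kappa_n^{\Hg}$ reduces to $u\overline\kappa_n$ modulo $\m$, for every $n\in\cN_1$.
\end{proposition}

\begin{proof}
The group $\Gal(K[n]/K)$ is abelian, so the reduction of $\kappa_n^{\Hg}$ restricts to $\Phi\mathcal D_nP[n]$ in $\rH^1(K[n],E[p])$. There $\mathcal D_nP[n]$ is the restriction of $\overline\kappa_n$, hence Galois invariant. So $\Phi$ acts on it through its augmentation $u$. For ordinary $p$ we have $u=\prod_{v\mid p}\#\tilde E(\F_v)$, which is prime to $p$ by \eqref{notanom}. For supersingular $p$ we have $u\equiv-2\pmod p$.
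\end{proof}

\subsection{Theorem A}

\begin{proof}[Proof of Theorem A]
Kolyvagin's classes $\overline\kappa_n$ obey the sign rule (K3); see \cite[Proposition 5.4]{Gro}, and \cite[Section 3]{Zha} for Shimura curves. By Theorem \ref{known}(1) and Proposition \ref{compare}, $\kappa^{\Hg}$ is therefore a Kolyvagin system in the sense of Definition \ref{def-KS}, and it is primitive because $\kappa$ is. Theorem \ref{known} also supplies the other hypotheses of Theorem \ref{opposite}, so
\[
\Char(H/\Lambda\kappa_1^{\Hg})^2\ \big|\ \Char(X_\tor)=\Char(M)^2 .
\]
Together with Theorem \ref{known}(3), this proves all three parts of Howard's Main Conjecture.
\end{proof}

\end{document}
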